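# Sharp stability threshold of optical multi-peak solitons on a continuous wave background in the femtosecond regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which multi-peak solitons of the Hirota equation survive a localized perturbation of their modulationally unstable background. The answer is a sharp threshold in the soliton parameter, given in closed form and proved for the full nonlinear equation. Above the threshold, the pulse stays close to the multi-peak family over an infinite distance. Below it, every small nonzero localized perturbation drives the pulse a fixed distance away from the whole family. The threshold never exceeds twice the background amplitude, and it vanishes at large frequency detuning. The example previously reported to be stable on numerical evidence lies on the unstable side. We also show that a generic perturbation makes a stable pulse cycle slowly between symmetric and asymmetric shapes.

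## I. Introduction

Higher-order effects in a fiber can freeze a breather into a pulse of permanent shape on a continuous wave (CW) background [1,2]. Liu *et al.* [1] constructed symmetric and asymmetric multi-peak solitons of this kind for the Hirota equation [3]. They mapped them onto the modulation instability (MI) plane and inferred their stability from simulations over a finite distance. These solitons exist exactly when the background frequency $q$ differs from a special value $q_s$, which is also when the background is unstable. Their stability over long distances is therefore a delicate question.

Rigorous results are available for neighboring problems. Breathers of the nonlinear Schrödinger equation (NLSE) are unstable when the perturbation is measured on the whole line [4,5]. For the Hirota equation, Ling *et al.* [6] recently studied the spectral and orbital stability of rational W-shaped and periodic waves at $q=q_s$, where MI is absent. Long-time asymptotics of a perturbed background were derived for the NLSE in [7] and for the Hirota equation in [8].

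The closest work is that of Biondini, Li and Mantzavinos [9]. They showed that an NLSE breather either escapes from the expanding MI region or is trapped in it, according to its velocity. The same mechanism operates here, but the NLSE has no multi-peak solitons. To our knowledge, neither stability nor instability of these pulses has been proved for any parameter value.

In the present work we decide the question for all parameter values outside one explicit curve. Stability is measured around and ahead of the pulse, in the spirit of Pego and Weinstein [10]. The stability proof uses an idea of Bilman and Miller [11], who enclose the unstable spectrum in a contour. The instability proof needs no long-time asymptotics. We show that a wave that stays near a subthreshold soliton must be reflectionless, by combining a form of the global relation [12] with the Riccati evolution of Weyl functions [13] and exponential dichotomies [14].

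Section II introduces the soliton family, and Section III gives the phase diagram and the main theorem. Section IV derives an exact representation of the perturbed wave. Sections V and VI prove stability and instability. Section VII describes the shape change caused by a perturbation, and Section VIII concludes.

## II. The model and the family of multi-peak solitons

In the notation of [1], the Hirota equation is

$$iu_\xi+\tfrac{\alpha}{2}(u_{\tau\tau}+2|u|^2u)-i\beta(u_{\tau\tau\tau}+6|u|^2u_\tau)=0. \tag{1}$$

We take $\beta>0$, reversing $\tau$ if necessary. The CW solution is $u_0=a\exp\{iq\tau+i[\alpha a^2-\alpha q^2/2+\beta(6qa^2-q^3)]\xi\}$, and $q_s=-\alpha/(6\beta)$. A multi-peak soliton has one further parameter $a_1>0$. We pass to its frame by

$$u=u_0U,\qquad x=-a(\tau+v\xi),\qquad t=a^3\beta\xi,$$

where $v=\beta[2a^2+4a_1^2+3q_s^2-\frac34(q-q_s)^2]$ is the velocity parameter of [1]. Then

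$$U_t+U_{xxx}+(6|U|^2-c)U_x+4i\kappa\left[U_{xx}+2(|U|^2-1)U\right]=0, \tag{2}$$

$$\kappa=\frac{3(q_s-q)}{4a},\qquad b=\frac{a_1}{a},\qquad c=2+4(\kappa^2+b^2).$$

Complex conjugation reverses the sign of $\kappa$, so we assume $\kappa>0$.

Equation (2) is the compatibility condition of $\Psi_x=\mathcal X\Psi$ and $\Psi_t=\mathcal T\Psi$, where

$$\mathcal X=-ik\sigma_3+Q,\qquad Q=\begin{pmatrix}0&U\\-\bar U&0\end{pmatrix},$$

$$\begin{aligned}\mathcal T={}&(4k^2-8\kappa k+c)\mathcal X+2i(k-2\kappa)\sigma_3(Q_x+|U|^2)\\&+4i\kappa\sigma_3+[Q_x,Q]-Q_{xx}-2|U|^2Q.\end{aligned} \tag{3}$$

Let $\lambda=\sqrt{k^2+1}\sim k$, with the cut $[-i,i]$, and put

$$z=k+\lambda,\qquad D=(k-\kappa)^2+b^2,\qquad \theta=\lambda(x+4Dt).$$

For $U=1$ we have $\mathcal T=4D\mathcal X$, and a unimodular solution is

$$\Psi_0=Ee^{-i\theta\sigma_3},\qquad E=(1+z^{-2})^{-1/2}\begin{pmatrix}1&-i/z\\-i/z&1\end{pmatrix}.$$

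Take $k_*$ in the upper half-plane off the cut, and a constant $C\ne0$. A subscript $*$ denotes evaluation at $k_*$. The Darboux transformation [15] gives the breather

$$B=\frac{\bar z_*}{z_*}\left[1+4\,\mathrm{Im}\,k_*\frac{f_1\bar f_2}{|f|^2}\right],\qquad f=\begin{pmatrix}1-i\zeta/z_*\\ \zeta-i/z_*\end{pmatrix},\qquad \zeta=Ce^{2i\theta_*}. \tag{4}$$

The prefactor makes $B\to1$ as $x\to+\infty$. The Lax pair of $B$ has the solution

$$\Psi^B=A^B\Psi_0,\qquad A^B=G\,\mathcal D\,\mathcal D_\infty^{-1}G^{-1},\qquad \mathcal D=I-\frac{k_*-\bar k_*}{k-\bar k_*}\frac{ff^\dagger}{|f|^2}, \tag{5}$$

where $G=\mathrm{diag}(\bar z_*,z_*)/|z_*|$ and $\mathcal D_\infty=\mathcal D|_{\zeta=0}$.

The matrix $A^B$ is unimodular and rational in $k$, with poles at $k_*$ and $\bar k_*$. Away from the poles, it and its $x$ derivatives are bounded uniformly in $(x,t)$. Also $\Psi^B(\bar k)^\dagger=\Psi^B(k)^{-1}$.

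Since $G\mathcal D_\infty$ commutes with the background matrix $\mathcal X$, we can write $\Psi^B=G\mathcal D\Psi_0\,\mathrm{diag}(d_1,d_2)^{-1}$. Here $d_1d_2=(k-k_*)/(k-\bar k_*)$ and $d_1(k_*)=0$. The relation $\mathcal D(k_*)f=0$ then gives, for the columns of $\Psi^B$,

$$\operatorname{Res}_{k_*}\Psi^B_1=n\,\Psi^B_2(k_*),\qquad n=-C\,d_2(k_*)/d_1'(k_*). \tag{6}$$

At $k_*=k_1:=\kappa+ib$ the factor $D$ vanishes, so $B$ is stationary. With $C=e^{i\phi}$ we obtain a circle of multi-peak solitons $S_\phi(x)$. Write $\lambda(k_1)=\eta_r+i\eta_i$ and $z_1=z(k_1)$. The standard identity $|B|^2=1+\partial_x^2\ln(|f|^2/|\zeta|)$ gives

$$|S_\phi|^2=1+\partial_x^2\ln F_\phi,\qquad F_\phi=\cosh2\eta_ix-\frac{2\,\mathrm{Im}\,z_1}{1+|z_1|^2}\cos(2\eta_rx+\phi). \tag{7}$$

The intensity is symmetric for $\phi=0,\pi$ and asymmetric otherwise. Both solitons of [1] belong to this family, up to translation and a constant phase.

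We record two facts for later use.

- Replacing $\zeta$ by $1/\zeta$ exchanges $f_1$ and $f_2$ up to a common factor. Hence $\overline{S_\phi(-x)}$ equals $S_{-\phi}(x)$ up to a constant phase.
- If $|S_\phi(x)|\equiv|S_{\phi'}(x-\Delta)|$, then $\Delta=0$. Indeed, $\ln[F_\phi(x)/F_{\phi'}(x-\Delta)]$ is then linear in $x$ and tends to $\pm2\eta_i\Delta$ at $\pm\infty$.

## III. Phase diagram of stable and unstable solitons

Linear waves on the background are proportional to $e^{2i\theta}$. To follow their size, we use the coordinates $y=\mathrm{Re}\,k$ and $m=\mathrm{Im}\,\lambda\ge0$ in the cut upper half-plane. With $R=y^2+m^2$,

$$k=y+im\sqrt{1+1/R},\qquad \lambda=y\sqrt{1+1/R}+im.$$

The curves $R=\text{const}$ are ellipses with foci $\pm i$. Direct substitution yields

$$\mathrm{Im}(\lambda D)=m(b^2-V),\qquad |e^{2i\theta}|=e^{-2m[x+4(b^2-V)t]}, \tag{8}$$

$$V(y,R)=R+1-(2y-\kappa)^2+\frac{y(2\kappa-3y)}{R}. \tag{9}$$

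We define the threshold by

$$H(R)=\max_{|y|\le\sqrt R}V(y,R),\qquad b_c^2=\max\Big\{0,\ \min_{R>0}H(R)\Big\}. \tag{10}$$

It is evaluated in the Appendix. For $\kappa^2\le243/32$,

$$\kappa^2=\frac{R^2(4R+3)^2}{(2R+1)(2R+3)},\qquad b_c^2=\frac{(R+1)^2(8R+3)}{(2R+1)(2R+3)},\qquad 0<R\le\tfrac32. \tag{11}$$

For $243/32\le\kappa^2\le24$,

$$\kappa^2=\frac{9R^3}{(2R-1)^2},\qquad b_c^2=\frac{(R+1)^2(3R-2)}{(2R-1)^2},\qquad \tfrac23\le R\le\tfrac32. \tag{12}$$

For $\kappa^2\ge24$, $b_c=0$. We also need a second value $b_e\ge b_c$. It equals $b_c$ for $\kappa^2\le243/32$. For larger $\kappa$ it is given by the two formulas in (12) with $R>3/2$.

Given a continuous path $x_c(t)$, the distance of a pulse from the soliton family is

$$d(t)=\min_{\omega,\phi}\big\|U(x_c(t)+\cdot\,,t)-e^{i\omega}S_\phi\big\|_{C^2[-1,1]}.$$

**Theorem.** *Fix $\kappa>0$, $b>0$ and $L\ge2$. Let $U(x,0)=S_{\phi_0}(x)+p(x)$, where $p$ is smooth, complex valued and supported in $[-L,L]$. Put $\epsilon=\|p\|_{C^4}$. There are positive constants $\epsilon_0,K,\gamma,\nu$, independent of $p$, such that for $\epsilon\le\epsilon_0$ the solution of (2) exists for all $t\ge0$ and has the following properties.*

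*(i) If $b>b_c$, there are affine functions $x_c(t)$ and $\phi(t)$ such that*

$$\sum_{j=0}^2\big|\partial_x^j\big[U(x,t)-S_{\phi(t)}(x-x_c(t))\big]\big|\le K\epsilon \tag{13}$$

*for all $t\ge0$ and $x\ge-L-\gamma t$. Their slopes, as well as $x_c(0)$ and $\phi(0)-\phi_0$, are $O(\epsilon)$. In particular, $d(t)=O(\epsilon)$ uniformly in $t$.*

*(ii) If $b>b_e$, there is a breather (4) with $k_*=k_1+O(\epsilon)$ such that, in the same region,*

$$\sum_{j=0}^2|\partial_x^j(U-B)|\le K\epsilon\,e^{-\nu(x+\gamma t)}. \tag{14}$$

*(iii) If $b<b_c$, there is $\delta>0$, depending only on $\kappa$ and $b$, such that for every $p\not\equiv0$ and every continuous path $x_c$,*

$$\limsup_{t\to\infty}d(t)\ge\delta. \tag{15}$$

The threshold is not monotone in the detuning. It rises from $b_c=1$ at $\kappa\to0$ to its maximum $b_c=2$ at $\kappa=3$, and then falls to zero at $\kappa=2\sqrt6$. In the original variables:

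- Every multi-peak soliton with $a_1>2a$ is stable.
- Every multi-peak soliton with $|q-q_s|\ge 8\sqrt6\,a/3$ is stable.
- Every multi-peak soliton with $a_1\le a$ and $0<|q-q_s|\le4a$ is unstable.

The simulations in Figs. 4 and 5 of [1] have $\kappa=5/8$ and $b=1/2$, so both solitons tested there are unstable. This is consistent with those figures. The largest MI gain of their background is $8\kappa a^3\beta=0.5$ per unit $\xi$. At $\xi=8$, where the profiles were compared, it amplifies numerical errors only by a factor $e^4$.

## IV. Exact representation of the perturbed wave

Write $S=S_{\phi_0}$. From now on, $K$ denotes various constants independent of $p$.

In the equation for $U-S$, the second- and third-order terms are skew-adjoint and the first derivative has a real coefficient. The usual energy method [16] therefore gives a unique local solution with $U-S$ in the Schwartz class. It continues as long as $U$ and $U_x$ remain bounded.

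Fix an ellipse $R=R_e$ with $R_e<R_1:=\kappa^2+\eta_i^2$, so that $k_1$ lies outside it. Let $\Omega$ be the part of the closed upper half-plane on or outside the ellipse. Let $\Omega'$ be $\Omega$ with a small fixed disk around $k_1$ removed.

### A. Scattering data

Let $\Psi=[\psi_1,\psi_2]$ be the solution of the Lax pair of $U$ that equals $\Psi^S$ for $t=0$, $x\ge L$. Let $\chi$ be the solution that equals $\Psi_1^S$ for $t=0$, $x\le-L$. Define

$$\chi=s_1\psi_1+s_2\psi_2,\qquad r=s_2/s_1.$$

At $t=0$ write $\chi=e^{-i\lambda x}A^SE\,g$, and set

$$W=(A^SE)^{-1}\begin{pmatrix}0&p\\-\bar p&0\end{pmatrix}A^SE.$$

The $x$ equation becomes

$$g_1(x)=1+\int_0^\infty(Wg)_1(x-s)\,ds,\qquad g_2(x)=\int_0^\infty e^{2i\lambda s}(Wg)_2(x-s)\,ds. \tag{16}$$

On $\Omega'$ we have $|e^{2i\lambda s}|\le1$ and $\|W\|_{C^4}\le K\epsilon$, and $W$ is supported in $[-L,L]$. Thus (16) is a contraction in $C^4[-L,L]$, uniformly in $k$. Moreover $s_1=g_1(L)$ and $s_2=\int e^{-2i\lambda x}(Wg)_2\,dx$. Integrating the latter by parts four times, we get

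$$|s_1-1|\le K\epsilon,\qquad |r|\le\frac{K\epsilon\,e^{2mL}}{(1+|k|)^4}\qquad\text{on }\Omega'. \tag{17}$$

Inside the removed disk, $(k-k_1)\chi$, $\psi_2$ and $(k-k_1)s_1$ are analytic. By (17) and the maximum principle, $(k-k_1)s_1=k-k_1+O(\epsilon)$ there. Rouché's theorem gives exactly one zero $k_*=k_1+O(\epsilon)$, which is simple.

Hence the only singularity of $\chi/s_1$ in $\Omega$ is a simple pole at $k_*$, with residue $n_*\psi_2(k_*)$. Integrate $\chi/s_1=\Psi_1^S+r\Psi_2^S$ around the disk at $(x,t)=(L,0)$. This shows that $n_*$ differs by $O(\epsilon)$ from the constant (6) of $S$.

From now on, $B$ is the breather with data $(k_*,n_*)$. Its constant is $C=e^{i\phi_0}+O(\epsilon)$.

### B. Riemann–Hilbert problem

Define

$$M=\begin{cases}[\chi/s_1,\ \psi_2]\,(\Psi^B)^{-1}&\text{in }\Omega,\\ \Psi\,(\Psi^B)^{-1}&\text{inside the ellipse},\end{cases} \tag{18}$$

and set $M(k)=[M(\bar k)^\dagger]^{-1}$ in the mirror image of $\Omega$.

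The pole at $k_*$ cancels, because $[\chi/s_1,\psi_2]$ and $\Psi^B$ are unimodular and obey the same residue condition. There is no jump on the cut either. Indeed, $\Psi$ and $\Psi^B$ are entire transfer matrices times their values $A^S\Psi_0$ and $A^B\Psi_0$ at $(L,0)$, and the factor $\Psi_0$ cancels in (18).

The remaining jumps lie on the contour $\Sigma$ formed by the ellipse and the two real rays outside it. Orient all pieces from left to right. Then $M_+=M_-J$, where on the upper arc

$$J=J_u:=I+re^{2i\theta}\,A^BE\begin{pmatrix}0&0\\1&0\end{pmatrix}(A^BE)^{-1}. \tag{19}$$

On the lower arc $J(k)=J_u(\bar k)^\dagger$, and on the rays $J=J_u^\dagger J_u$.

Since $U-S$ remains a Schwartz function, $\psi_2$ and $\chi$ are the right and left Jost solutions at each $t$, the latter up to a factor depending only on $k$. We use their standard large-$k$ expansion [17]:

$$[\chi/s_1,\psi_2]e^{i\theta\sigma_3}=I+N/k+O(k^{-2}),\qquad U=2iN_{12}.$$

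The same holds for $\Psi^B$ and $B$. Therefore

$$M_-=I+\mathcal C_-[M_-(J-I)],\qquad U-B=-\frac1\pi\int_\Sigma[M_-(J-I)]_{12}\,dk, \tag{20}$$

where the Cauchy boundary operator $\mathcal C_-$ is bounded on $L^2(\Sigma)$.

Suppose that $|e^{2i\theta}|\le\Theta\le K$ on the part of the contour in the closed upper half-plane. By (17) and (19), $\partial_x^j(J-I)$ is $O(\epsilon\Theta)$ in $L^1\cap L^\infty$ for $j\le2$. The Neumann series for (20) then converges and gives

$$\sum_{j=0}^2|\partial_x^j(U-B)|\le K\epsilon\,\Theta. \tag{21}$$

### C. Global existence

The function $V$ is bounded on the ellipse, and $|e^{2i\theta}|=1$ on the rays. So (8) and (21) bound $U$ and $U_x$ for $x\ge K|t|$, for either sign of $t$. The function $\overline{U(-x,-t)}$ also solves (2), and up to a constant phase it is a perturbation of $S_{-\phi_0}$. This gives the same bound for $x\le-K|t|$.

In between we use Zhou's theorem [18, Theorem 9.3]. Consider a unimodular jump on a contour symmetric about the real axis, smooth on each arc, consistent at the nodes and tending rapidly to $I$. If $J(\bar k)^\dagger=J(k)$ off the real axis and $J+J^\dagger>0$ on it, then the singular integral equation is uniquely solvable in $L^2$.

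Our jump meets these conditions for every $(x,t)\in\mathbb R^2$ and depends smoothly on $(x,t)$. The right side of the formula for $U-B$ in (20), and its $x$ derivative, are thus bounded on compact sets. Hence $U$ and $U_x$ stay bounded on every finite time interval, and the solution is global.

## V. Stability above the threshold

Let $b>b_c$, and choose $R_e$ to minimize $H$. We first check that $R_e<R_1$. Since $D(k_1)=0$, Eq. (8) gives $V(\kappa,R_1)=b^2$. The function $V(\kappa,R)=R+1-\kappa^2-\kappa^2/R$ increases with $R$. So $R_e\ge R_1$ would imply $H(R_e)\ge V(\kappa,R_e)\ge b^2$, contrary to $b>b_c$.

Take $0<\gamma\le4[b^2-H(R_e)]$. For $t\ge0$ and $x\ge-L-\gamma t$, Eq. (8) gives $|e^{2i\theta}|\le e^{2L\sqrt{R_e}}$ on the upper arc. By (21), $U-B$ and its first two derivatives are $O(\epsilon)$ in this whole region.

Next write the variable $\zeta$ of $B$ as $\zeta=e^{i\phi(t)}e^{2i\lambda_*[x-x_c(t)]}$. This defines real affine functions with

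$$\dot x_c=-\frac{4\,\mathrm{Im}(\lambda_*D_*)}{\mathrm{Im}\,\lambda_*},\qquad \dot\phi=-16|\lambda_*|^2\,\frac{\mathrm{Im}\,k_*}{\mathrm{Im}\,\lambda_*}\,(\mathrm{Re}\,k_*-\kappa). \tag{22}$$

Both slopes are $O(\epsilon)$, as are $x_c(0)$ and $\phi(0)-\phi_0$. At fixed $\phi$ and $x-x_c$, the profile (4) depends smoothly on $k_*$ and approaches its limits exponentially. Replacing $k_*$ by $k_1$ therefore changes it by $O(\epsilon)$ in $C^2(\mathbb R)$, uniformly in $\phi$. This proves (i).

Now let $b>b_e$. The Appendix shows that $V<b^2$ also on the real rays. In addition, $V\to-\infty$ as $|y|\to\infty$ with $m$ bounded. So there are small $m_0,\gamma>0$ such that $4(b^2-V)\ge\gamma$ on the upper arc and on the part of $\Omega$ with $m\le m_0$. We take $m_0$ small enough that this part avoids the disk around $k_1$.

Extend the second line of (18) to this part of $\Omega$ and its mirror image. The $1/k$ term of $M$ is unchanged, because $J_u-I=O(k^{-4})$ there. The jump on the real axis disappears, and the upper contour now lies in $m\ge m_0$. Thus (21) holds with $\Theta=Ke^{-2m_0(x+\gamma t)}$, which proves (ii).

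The same proof applies at $\kappa=0$, $b>1$, with any $R_e<b^2-1$. Statements (i) and (ii) therefore also hold for the exponentially localized W-shaped and antidark solitons of [1].

## VI. Instability below the threshold

Let $b<b_c$, and suppose that $d(t)<\delta$ for all $t\ge t_0$ along some continuous path. We show that $p\equiv0$ if $\delta$ is small. Throughout, $o(1)$ denotes a bound that tends to zero with $\delta$, uniformly in $t\ge t_0$ and in $p$.

### A. The pulse varies slowly

Let $Z_t=e^{i\omega}S_\phi$ attain the minimum in $d(t)$. For $t\le t'\le t+1$, put $\Delta=x_c(t')-x_c(t)$. As long as $|\Delta|\le1/2$, the fixed interval $x_c(t)+[-\frac12,\frac12]$ stays inside the moving window. On this interval $U$ is $\delta$-close in $C^2$ to a stationary solution.

For a test function $g$ supported in the interval, Eq. (2) and one integration by parts give

$$\Big|\frac{d}{dt'}\int Ug\,dx\Big|\le K\delta\|g\|_{C^1}.$$

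Hence $Z_t-Z_{t'}(\cdot-\Delta)$ is $O(\delta)$ in the corresponding dual norm on $[-\frac12,\frac12]$. This norm is a continuous function on the compact set of triples $(Z_t,Z_{t'},\Delta)$. By analyticity and the last fact of Section II, it vanishes only when $\Delta=0$ and $Z_t=Z_{t'}$. So

$$|\Delta|+\|Z_t-Z_{t'}\|_{C^2[-1,1]}=o(1). \tag{23}$$

By continuity, $|\Delta|$ never reaches $1/2$, and (23) holds for all $t'\in[t,t+1]$.

The averaged path $\tilde x(t)=\int_t^{t+1}x_c$ satisfies $\tilde x-x_c=o(1)$ and $\dot{\tilde x}=o(1)$. Along it, every solution $Y$ of the Lax pair obeys

$$\dot Y=\mathcal L(t,k)Y,\qquad \mathcal L=(\mathcal T+\dot{\tilde x}\,\mathcal X)\big|_{x=\tilde x(t)}. \tag{24}$$

For a soliton, $A^S$ is independent of $t$, so $\mathcal T$ has the eigenvalues $\pm4i\lambda D$. Thus, for bounded $k$, the matrix $\mathcal L$ has the eigenvalues $\pm4i\lambda D+o(1)$ and changes by $o(1)$ over unit time intervals.

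### B. The decaying direction

Suppose that for some $h>0$ and all $t\ge t_0$,

$$\mathrm{Re}\,\mathcal L_{11}\ge3h,\qquad \mathrm{Re}\,\mathcal L_{22}\le-3h,\qquad |\mathcal L_{12}|+|\mathcal L_{21}|\le h. \tag{25}$$

The ratio $w=Y_1/Y_2$ satisfies $\dot w=\mathcal L_{12}+(\mathcal L_{11}-\mathcal L_{22})w-\mathcal L_{21}w^2$, so it can cross the unit circle only outward. If two solutions lie in the unit disk on $[t_0,t_0+T]$, their difference grows at rate at least $4h$. Therefore

$$|w(t_0)-\tilde w(t_0)|\le2e^{-4hT}. \tag{26}$$

It follows that exactly one solution $w_s$ remains in the disk forever. It is the limit, as $T\to\infty$, of the solutions with $w(t_0+T)=0$. Hence it is analytic in $k$ wherever (25) holds locally uniformly.

The corresponding $Y$ decays at rate at least $2h$, while every independent solution eventually grows. We denote by $\ell(k)$ this line of Lax solutions that decay along the path. Its definition does not depend on the basis used to verify (25).

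### C. Identification at large $k$

Consider the two sectors

$$\mathcal S_\vartheta=\{k=e^{i\vartheta}(\rho+s):\ |\arg s|\le\pi/6\},\qquad \vartheta=\tfrac{5\pi}6,\ \tfrac\pi2.$$

In them $\mathrm{Im}\,k\ge\rho/2$. Also $\mathrm{Im}\,k^3=\pm\mathrm{Re}(\rho+s)^3$, respectively, and

$$\mathrm{Re}(\rho+s)^3\ge\rho^3+\tfrac32\rho|s|^2\ge\tfrac12\rho|k|^2.$$

By (3), $\mathcal L=-4ik^3\sigma_3+O(|k|^2)$, with a constant depending only on $\kappa$ and $b$. We can thus fix $\rho=\rho(\kappa,b)$ so that (25) holds in $\mathcal S_{5\pi/6}$ with $h=|\mathrm{Im}\,k^3|$. It holds in $\mathcal S_{\pi/2}$ after exchanging the two components. We claim that

$$\ell=\mathrm{span}\,\psi_2\ \text{ in }\mathcal S_{5\pi/6},\qquad \ell=\mathrm{span}\,\chi\ \text{ in }\mathcal S_{\pi/2}. \tag{27}$$

The $x$ equation gives

$$\partial_x(|Y_1|^2-|Y_2|^2)\ge2(\mathrm{Im}\,k-|U|)\,|Y|^2.$$

Since $\psi_2$ decays as $x\to+\infty$, its component ratio $w_+$ lies in the unit disk whenever $\mathrm{Im}\,k>\sup_x|U(x,t)|$.

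Move the vertex of $\mathcal S_{5\pi/6}$ outward until this condition holds throughout the sector at $t=t_0$. Then $w_+(t_0)-w_s(t_0)$ is a bounded analytic function of $s^3$ in the right half-plane. For each $T$, the solution $U$ is bounded on $\mathbb R\times[t_0,t_0+T]$. So (26) bounds this function by $2e^{-4Ts^3}$ for all sufficiently large real $s$.

By the Phragmén–Lindelöf principle, a bounded analytic function in the right half-plane that decays faster than every exponential on the positive axis is zero. The identity theorem extends the equality to the original sector. This proves the first part of (27). The second follows in the same way, since $\chi$ decays as $x\to-\infty$ and hence has $|Y_2|<|Y_1|$.

### D. Continuation across the cut

The hypothesis $b<b_c$ provides a compact path $\Gamma$ from $\mathcal S_{5\pi/6}$ to $\mathcal S_{\pi/2}$ that crosses the cut once and on which $\mathrm{Im}(\lambda D)\ne0$. It has three pieces.

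1. Follow the hyperbola $k=y+i\sqrt{y^2+1/2}$ from large negative $y$ to small positive $y$. On it $m=|y|$ and
$$V=-2y^2+4\kappa y-\kappa^2-\tfrac12+\kappa/y.$$
Thus $V<0$ for $y<0$, and $V>b^2$ for small $y>0$. At $y=0$ the path crosses the cut, and there $|\mathrm{Im}(\lambda D)|=\kappa$.
2. Follow an ellipse with small $R$ toward the positive real axis. Here $y\ge\sqrt{R/2}$, so $V=2\kappa y/R+O(1)>b^2$.
3. Increase $R$ while following the maximizer in (10), which depends continuously on $R$. Here $V=H(R)\ge b_c^2>b^2$. The maximizer satisfies $0<y<\kappa/2$ (see the Appendix), so the path eventually enters $\mathcal S_{\pi/2}$.

Where the last two pieces touch the real axis, we push them slightly into $m>0$, keeping $V>b^2$. The path depends only on $\kappa$ and $b$.

Fix $k\in\Gamma$. By Section VI A, the average of $\mathcal L$ over $[t,t+1]$ is bounded, has separated eigenvalues and has derivative $o(1)$. It is therefore diagonalized by a matrix that is bounded, has a bounded inverse and has derivative $o(1)$.

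In this basis, the matrix of (24) is diagonal up to $o(1)$, and its diagonal entries have real parts $\pm4|\mathrm{Im}(\lambda D)|+o(1)$. We now fix $\delta=\delta(\kappa,b)$ so small that (25) holds strictly at each point of $\Gamma$. It then also holds in a neighborhood of each point. Thus $\ell(k)$ is analytic along the whole path.

By (27), $\ell$ begins as the span of $\psi_2$. At $(x,t)=(L,0)$ this is the span of $A^S(-i/z,1)^{\mathsf T}$. Continuation across the cut replaces $z$ by $-1/z$ and leaves the rational matrix $A^S$ unchanged. The line therefore arrives in $\mathcal S_{\pi/2}$ as the span of $A^S(1,-i/z)^{\mathsf T}$, which is the span of $\psi_1$.

The second part of (27) now says that $\chi$ is proportional to $\psi_1$. Hence $r\equiv0$, and (20) gives $U=B$. Then $p=B(\cdot,0)-S$ is real analytic and has compact support, so $p\equiv0$. This proves (iii) and completes the proof of the theorem.

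## VII. Shape-changing feature of perturbed multi-peak solitons

Liu *et al.* [1] observed shape changes in collisions, and Qin *et al.* [19] traced a similar effect to a shift of relative phase. Equation (22) shows that no collision is needed. The shape parameter $\phi$ drifts whenever the perturbation moves $\mathrm{Re}\,k_*$ away from $\kappa$.

To find this displacement, note that (16) gives $s_1=1+\int W_{11}\,dx+O(\epsilon^2)$ on the boundary of the disk around $k_1$. Here

$$W_{11}=p\,\Psi^S_{21}\Psi^S_{22}+\bar p\,\Psi^S_{11}\Psi^S_{12}.$$

Multiplying by $k-k_1$ and using the maximum principle and (6), we obtain

$$k_*-k_1=-n\int\left[p\,(\Psi^S_{22})^2+\bar p\,(\Psi^S_{12})^2\right]_{k=k_1}dx+O(\epsilon^2). \tag{28}$$

The real part of the linear term can vanish for all $p$ only if $|\Psi^S_{12}|=|\Psi^S_{22}|$ on $[-L,L]$. By analyticity, this equality would hold for all $x$. That is impossible, since $|\Psi^S_{12}/\Psi^S_{22}|\to1/|z_1|<1$ as $x\to+\infty$.

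Consequently, for every perturbation profile outside one real hyperplane, $\dot\phi$ is nonzero and of order $\epsilon$ as $\epsilon\to0$. By (13), a stable pulse then runs through all the symmetric and asymmetric profiles (7), with a period of order $1/\epsilon$. The family is stable, while each individual shape is unstable.

## VIII. Conclusion

Multi-peak solitons on a CW background have a sharp nonlinear stability threshold $a_1=a\,b_c(\kappa)$, given by (11) and (12). Above it, the pulse outruns the MI seeded by a localized disturbance, and its shape drifts slowly within the soliton family. For $b>b_e$, it converges exponentially to a nearby breather. Below the threshold, no nonzero small localized perturbation allows the pulse to remain near the family.

The borderline case $b=b_c$ is not decided here. For $b_c<b\le b_e$ we have proved stability but not convergence. The theorem concerns compactly supported perturbations, so it does not cover noise spread over the entire background.

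## Appendix

The function (9) is a concave quadratic in $y$, with its maximum at $\hat y=\kappa(2R+1)/(4R+3)<\kappa/2$. The maximizer in (10) is therefore $\min\{\hat y,\sqrt R\}$.

The function $\sqrt R\,(4R+3)/(2R+1)$ increases from $0$ to $\infty$. Let $R_0$ be the point where it equals $\kappa$. Then $H=V_0(\sqrt R)$ for $R\le R_0$ and $H=H_1(R)$ for $R\ge R_0$, where

$$V_0(y):=V(y,y^2)=(\kappa-y)\Big(3y-\kappa+\frac2y\Big),$$

$$H_1(R)=R+1+\frac{\kappa^2}{3}\Big(\frac1R-\frac1{4R+3}\Big).$$

The two pieces join with a continuous derivative, because $\partial_yV=0$ at the junction.

The function $H_1$ is strictly convex, and its critical point and value are given by the formulas in (11). This point satisfies $R\ge R_0$ exactly when $2R^2-R-3\le0$. That means $R\le3/2$, or $\kappa^2\le243/32$.

Next, $V_0'=2[\kappa(2y^2-1)-3y^3]/y^2$. For $y>1/\sqrt2$, the function $3y^3/(2y^2-1)$ has a single minimum $\sqrt{243/32}$, at $y^2=3/2$. There are two cases.

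- If $\kappa^2\le243/32$, then $V_0$ decreases on $y>0$. The minimum of $H$ is that of $H_1$, which gives (11). Moreover, $V_0(y)\le H(R_e)=b_e^2$ for $y\ge\sqrt{R_e}$.
- If $\kappa^2>243/32$, then $H'>0$ for $R\ge R_0$. The function $V_0$ has a local minimum with $\frac12<y^2<\frac32$ and a local maximum with $y^2>\frac32$, and $\sqrt{R_0}$ lies between them. So the minimum of $H$ is the local minimum of $V_0$. Substituting $\kappa=3y^3/(2y^2-1)$ and $R=y^2$ gives (12), whose value is nonpositive for $R\le2/3$, that is, for $\kappa^2\ge24$. The local maximum equals $b_e^2$ and bounds $V_0$ for $y\ge\sqrt{R_e}$.

Since $V_0<0$ for $y<0$, in both cases $V\le b_e^2$ on the real rays, as used in Section V.

On the branch (11), $b_c$ increases with $\kappa$ because $H_1$ does. On the branch (12), $db_c^2/dR$ has the sign of $(2R-3)(R-1)$. The maximum is thus at $R=1$, where $\kappa=3$ and $b_c=2$.

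| Detuning $\lvert q-q_s\rvert/a$ | $\kappa$ | Threshold $a_1/a$ |
|---|---|---|
| $\to0$ | $\to0$ | $\to1$ |
| $3\sqrt6/2$ | $9\sqrt6/8$ | $5\sqrt{10}/8$ |
| $4$ | $3$ | $2$ |
| $\ge8\sqrt6/3$ | $\ge2\sqrt6$ | $0$ |

TABLE I. Characteristic points of the stability boundary.
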